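\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Zg}{\operatorname{Zg}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sh}[1]{\mathcal{#1}}

\begin{document}
\title{A non-artinian regular ring whose injective spectrum is a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a simple von Neumann regular ring which is not artinian and has exactly one indecomposable injective right module. Its right Ziegler spectrum is a single point, and this point is not isolated by a minimal pair. Thus the isolation condition fails, and the Cantor--Bendixson rank of the Ziegler spectrum need not equal the m-dimension. The left Ziegler spectrum of the same ring has $2^{2^{\aleph_0}}$ points, so the left and right spectra of a ring need not be homeomorphic.
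\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimension of a scheme can be read from its underlying topological space. For a noncommutative space $X$, that is, a Grothendieck category $\Mod X$, Gabriel \cite{Gab} took as underlying space the set $\Inj(X)$ of isomorphism classes of indecomposable injectives. Pappacena \cite{Pap} developed this \emph{injective spectrum} for locally noetherian spaces, chiefly because of its role in dimension theory: its points are the injective hulls of the critical modules. Later work in this direction includes \cite{Gul, Kanda}. In the simplest case, a locally noetherian space whose spectrum is one point has Krull dimension zero.

The natural range of the theory is wider. Herzog \cite{Her2} and Krause \cite{Krause} showed that, for any locally coherent $X$, the open subsets of $\Inj(X)$ classify the Serre subcategories of coherent objects. The basic example is the Ziegler spectrum $\Zg_R$ of a ring $R$. Ziegler \cite{Ziegler} proved that for countable $R$ this space again determines dimension: its Cantor--Bendixson rank equals the m-dimension of $R$. To remove the countability hypothesis one needs the \emph{isolation condition}, which says that isolated points come from simple coherent objects. It is known to hold if $R$ is countable, or if $R$ has no superdecomposable pure-injective module. Whether it always holds has been a basic open problem of the subject; see \cite[Chapter 10]{Prest1} and \cite[Section 5.3]{Prest2}, and see \cite{Trl} for a study of Ziegler's problems over regular rings. A second problem comes from Herzog's theorem \cite{Her1} that the left and right Ziegler spectra have isomorphic lattices of open sets. It asks whether the two spaces are always homeomorphic \cite[Section 5.4]{Prest2}.

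We answer both questions in the negative. Write $\cc=2^{\aleph_0}$. Our main result (Theorem \ref{main}) is that \emph{there is a simple, non-artinian, von Neumann regular ring with exactly one indecomposable injective right module, and with $2^{\cc}$ indecomposable injective left modules}. Over a regular ring the injective and Ziegler spectra coincide. We therefore have a locally coherent affine space with only one point, whose dimension is not even defined.

The ring is built by transfinite recursion. We adjoin operators which identify any two simple modules having only scalar endomorphisms, and which give a projective summand to each cyclic module containing no such simple module. The difficulty is that the union of a long chain of rings will normally have modules that were never seen at any stage. We show that this does not happen here: every right ideal of the union is countably generated.

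The closest earlier construction is that of Akemann and Weaver \cite{AW}, who used the principle $\diamondsuit$ to obtain a non-elementary $C^*$-algebra with one irreducible representation. From them we take the idea of identifying irreducible representations along a chain while keeping them irreducible, and of reflecting a representation to a small subalgebra. We must control all uniform modules as well as the simple ones, and we use no axiom beyond ZFC. Our operators are universal ring constructions in the sense of Bergman \cite{Ber}. Simple non-artinian \emph{domains} with one simple module were found by Cozzens \cite{Coz}; their injective spectra also contain a generic point.

The paper is arranged as follows. Section 2 introduces two forms of simplicity for flat modules which make sense over rings that are not regular. In section 3 we define the operators, describe the finitely presented modules over the resulting rings, and find when the two forms of simplicity are preserved. Section 4 treats transfinite sequences of operators and proves the theorem on countable generation. The ring is constructed in section 5, and the consequences for the Ziegler spectrum are drawn in section 6.

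We should say what is left open. Our example does not decide whether the left and right spectra of a countable ring are homeomorphic. Nor does it bear on Ziegler's other problem, whether undefined width implies the existence of a superdecomposable pure-injective module.

\section{Germs}

\subsection{Basic definitions}
We fix a countable algebraically closed field $k$. All rings are nonzero unital $k$-algebras. The letters $F,M,S,T$ denote right modules, and $E,V,W,Y$ denote left modules. A simple module is \emph{absolutely simple} if its endomorphism ring is $k$. Note that a division algebra other than $k$ is infinite-dimensional.

``Regular'' means von Neumann regular. Over a regular ring every module is flat, every finitely presented module is projective, and finitely generated submodules of projective modules are direct summands. Every countably generated right ideal is generated by orthogonal idempotents. For these facts see \cite[Chapters 1 and 2]{Good}.

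We call a ring map $P\to P'$ \emph{faithfully flat} if $P'\otimes_P-$ is exact and $V\to P'\otimes_PV$ is injective for every $V$. We say that a right $P$-module $M$ has some property \emph{over $P'$} if $M\otimes_PP'$ has it.

\begin{defn}
A \emph{germ} in $P$ is a sequence $f=(f_n)_{n\geq0}$ of idempotents with $f_0=1$ and $f_nf_{n+1}=f_{n+1}f_n=f_{n+1}\neq f_n$. We put
\[M(f)=P\Big/\bigcup_n(1-f_n)P=\varinjlim f_nP.\]
A module isomorphic to some $M(f)$ is a \emph{germ module}.
\end{defn}

Germ modules are cyclic and flat, and are not finitely presented. We have
\begin{equation}\label{formulas}
M(f)\otimes_PV=V\Big/\bigcup_n(1-f_n)V,\qquad \Hom_P(M(f),F)=\bigcap_nFf_n.
\end{equation}
If $P$ is regular and $I$ is a countably generated right ideal, then $P/I$ is either projective or a germ module.

\begin{example}\label{base}
Let $R_0$ be the union of the algebras $A_n=M_2(k)^{\otimes n}$. It is countable and regular, with zero socle. Put $f_n=e_{11}^{\otimes n}$ and $S_0=M(f)$, and let $s$ be the canonical generator of $S_0$. Each $sA_n$ is a simple $A_n$-module, and $sA_nf_n=ks$. Hence $S_0$ is absolutely simple.\qed
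\end{example}

\begin{defn}
Let $\xi_1,\dots,\xi_r\in M(f)\otimes V$ be represented by $v_1,\dots,v_r\in V$. The tuple $(\xi_i)$ is \emph{full} if the map
\[(Pf_n)^r\longrightarrow V,\qquad (p_i)\longmapsto\textstyle\sum p_iv_i,\]
is injective for all large $n$. An element is full if it is so as a tuple of length one.
\end{defn}

\begin{lemma}\label{full}
Let $M=M(f)$ and $\xi_1,\dots,\xi_r\in M\otimes V$.
\begin{enumerate}
\item[(a)] The tuple is full if and only if, for every injective $E$, the map $\Hom(V,E)\to(M\otimes E)^r$ given by $\varphi\mapsto((1\otimes\varphi)\xi_i)$ is onto. In particular, fullness is preserved by isomorphisms of germ modules.
\item[(b)] Let $P$ be regular and $V$ finitely presented, so that $M\otimes V=\Hom(V^*,M)$, where $V^*=\Hom(V,P)$. Then the tuple is full if and only if the corresponding map $V^*\to M^r$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
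(a) If $(Pf_n)^r\to V$ is injective, then $\Hom(V,E)$ maps onto $(f_nE)^r$, which maps onto $(M\otimes E)^r$. Conversely, take $E\supseteq P^r$, and let $\epsilon_i$ be the standard basis of $P^r$. There is $\varphi$ with $f_n\varphi(v_i)=f_n\epsilon_i$ for all $i$ and all large $n$. The composite $(Pf_n)^r\to V\to E$ is then the inclusion.

(b) The map $V^*\to M^r$ is the direct limit of the dual maps $V^*\to(f_nP)^r$. Their cokernels are finitely generated and have surjective transition maps, so the limit of the cokernels is zero exactly when one of them is zero. Over a regular ring, a map of finitely generated projectives is injective if and only if its dual is onto.
\end{proof}

The definition and the lemma apply, with the same proof, to tuples whose entries come from different germs.

\subsection{Rigid and irreducible modules}
Given $\xi\in M\otimes V$ and a finite list $d=(d_1,\dots,d_r)$ of endomorphisms of $M$, we write $\xi^d$ for the single element of $M\otimes V^r$ whose components are the $d_i\xi$.

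\begin{defn}
Let $M$ be a germ module.
\begin{enumerate}
\item[(a)] $M$ is \emph{rigid} if, for $V$ finitely presented, every $k$-linearly independent tuple in $M\otimes V$ is full.
\item[(b)] Let $D$ be a division subalgebra of $\End(M)$. Then $M$ is \emph{$D$-irreducible} if, for $V$ finitely presented and $0\neq\xi\in M\otimes V$, there is a finite list $d$ in $D$ such that $\xi^d$ is full.
\end{enumerate}
\end{defn}

A rigid module is $k$-irreducible. In (b), $\xi^d$ remains full when the list is enlarged.

\begin{lemma}\label{regular case}
Let $M$ be a germ module over a regular ring $P$. It is rigid if and only if it is absolutely simple. If it is simple, then it is $\End(M)$-irreducible. If it is $D$-irreducible, then $0$ and $M$ are its only $D$-invariant submodules.
\end{lemma}

\begin{proof}
We use Lemma \ref{full}(b). If $M$ is rigid, taking $V=P$ shows that $P$ acts densely on the $k$-space $M$, so $M$ is absolutely simple. If $M$ is absolutely simple, every proper submodule of $M^r$ is killed by a nonzero $k$-linear combination of the projections, so $M$ is rigid. The second assertion holds because a nonzero map to a simple module is onto. For the third, take $V=P$: if $\xi^d$ is full, then the $d_i\xi$ generate $M$.
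\end{proof}

\begin{lemma}\label{schur}
Let $S$ be a rigid module over any ring $P$.
\begin{enumerate}
\item[(a)] $\Hom(S,P)=0$.
\item[(b)] If $T$ is $D$-irreducible and $\alpha:S\to T$ is nonzero, then $D=k$ and $\alpha$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $S=M(f)$, and suppose $0\neq x\in\bigcap Pf_n$. None of the natural maps $Pf_n\to P/Px$ is injective, so the class of $1$ in $S\otimes P/Px$ is zero. Then $f_n\in Px\subseteq Pf_{n+1}$ for some $n$, which is impossible.

(b) Put $H=\Hom(S,T)$, and fix an injective $E\supseteq P$. Every flat module $F$ embeds in $F\otimes E$. We claim that evaluation $H\otimes_kS\otimes V\to T\otimes V$ is injective for every $V$. We may assume $V$ finitely presented. Write an element of the kernel as $\sum\alpha_j\otimes\xi_j$ with the $\xi_j$ independent. By Lemma \ref{full}(a), $\sum(\alpha_j\otimes1)\eta_j=0$ for all choices of $\eta_j\in S\otimes E$. Hence each $\alpha_j$ is zero, proving the claim.

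Choose $s\in S$ with $\alpha s\neq0$, and a list $d$ such that $(\alpha s)^d\in T\otimes P^r$ is full. Let $H_0$ be the $k$-span of the $d_i\alpha$. By Lemma \ref{full}(a), $H_0\otimes_kS\otimes E$ maps onto $T\otimes E$. The claim gives $H=H_0$. Since $H$ is a nonzero vector space over $D$, it follows that $D=k$, and so $H=k\alpha$. Thus $\alpha$ is a pure monomorphism. Its cokernel $C$ is flat and $C\otimes E=0$, so $C=0$.
\end{proof}

\begin{lemma}\label{descent}
Let $M$ be a germ module over $P$, and $D$ a division subalgebra of $\End(M)$. Each of the properties ``rigid'' and ``$D$-irreducible'' satisfies the following.
\begin{enumerate}
\item[(a)] If $P\to P'$ is faithfully flat and $M$ has the property over $P'$, then it has the property over $P$.
\item[(b)] Let $P'$ be the union of a chain of rings $P_i\supseteq P$ with faithfully flat inclusions. If $M$ has the property over each $P_i$, then it has the property over $P'$.
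\end{enumerate}
\end{lemma}

\begin{proof}
Fullness is preserved and reflected by faithfully flat extension. For (a), note also that $M\otimes_PV$ embeds in $M\otimes_PP'\otimes_PV$. For (b), a finitely presented $P'$-module together with finitely many of its elements is induced from some $P_i$.
\end{proof}

\subsection{Supports}
Let $A$ be regular. We call a left $A$-module \emph{locally projective} if its finitely generated submodules are projective. This class contains the projective modules and is closed under extensions and directed unions. The next lemma is a familiar property of flat Mittag-Leffler modules.

\begin{lemma}\label{support}
Let $A$ be a regular subring of $P$, with $P$ locally projective as a left $A$-module. Let $M$ be a right $A$-module and $0\neq\xi\in M\otimes_AP$. There is a smallest submodule $N\leq M$ with $\xi\in N\otimes_AP$, and it is finitely generated. Consequently there is a nonzero map $\xi P\to T\otimes_AP$ for some simple $A$-module $T$.
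\end{lemma}

\begin{proof}
Choose a finitely generated left $A$-submodule $V$ of $P$ with $\xi\in M\otimes V=\Hom(V^*,M)$, and let $N$ be the image of this map. For $N'\leq M$, the map $(M/N')\otimes V\to(M/N')\otimes P$ is injective. Hence $\xi\in N'\otimes P$ if and only if $N\leq N'$. For $T$ take any simple quotient of $N$.
\end{proof}

\section{Operators}

\subsection{Definitions}
In the next definition the new generator is required to commute only with $k$.

\begin{defn}
We say that $P'$ is obtained from $P$ by adjoining an \emph{operator} $t$ in either of the following cases.
\begin{enumerate}
\item[(a)] (A \emph{section}.) We are given an idempotent $e$ and an element $x\in eP$ such that right multiplication by $x$ is injective on $Pe$. We adjoin $t$ subject to $xt=e$ and $te=t$.
\item[(b)] (A \emph{gluing}.) We are given germs $g$ and $h$. We adjoin an invertible element $t$ subject to
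\[h_nt(1-g_n)=0,\qquad g_nt^{-1}(1-h_n)=0\qquad(n\geq0).\]
\end{enumerate}
\end{defn}

For a section we have $xtx=x$. A left $P'$-module is then a $P$-module $V$ with a $k$-linear map $t:eV\to V$ such that $xt$ is the identity.

For a gluing, left multiplication by $t$ gives $M(g)\otimes P'\cong M(h)\otimes P'$. Put $g_\infty=h_\infty=0$, and define the \emph{level} $\ell_g(v)$ of an element of a left module to be the least $n\leq\infty$ with $g_nv=0$. Only $0$ has level $0$. A left $P'$-module is a $P$-module $V$ with a $k$-linear bijection $t$ such that $\ell_h(tv)=\ell_g(v)$ for all $v$.

\subsection{Partial modules}
For the rest of this section $P'$ is obtained from $P$ by adjoining one operator $t$.

\begin{defn}
A \emph{partial module} is a pair $(V,\Gamma)$, where $V$ is a left $P$-module and $\Gamma$ is the graph of a $k$-linear surjection $U\to U'$ between subspaces of $V$. For a section we require $xu'=u$ for all $(u,u')\in\Gamma$, so that $U\subseteq eV$. For a gluing we require $\ell_h(u')=\ell_g(u)$. The \emph{completion} of $(V,\Gamma)$ is the $P'$-module
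\[\widehat V=(P'\otimes_PV)\Big/\sum_{(u,u')\in\Gamma}P'(t\otimes u-1\otimes u').\]

Let $(W,\Delta)$ be a partial module with $W\leq V$ and $\Delta\subseteq\Gamma$, and let $U_W$, $U'_W$ be the domain and range of $\Delta$. For a section, the inclusion is \emph{strict} if $W\cap U=U_W$. For a gluing it is strict if
\[W\cap g_mU=g_mU_W\quad\text{and}\quad W\cap h_mU'=h_mU'_W\qquad(0\leq m<\infty).\]
\end{defn}

\begin{prop}\label{completion}
\begin{enumerate}
\item[(a)] $V$ embeds in $\widehat V$, and $\widehat V$ is the union of $P$-submodules $V=V_0\leq V_1\leq\cdots$ such that each $V_{i+1}/V_i$ is a direct sum of finitely presented modules.
\item[(b)] A strict inclusion induces an injection $\widehat W\to\widehat V$.
\item[(c)] Every finitely presented $P'$-module $Y$ is the completion of some $(V,\Gamma)$ with $V$ finitely presented and $\Gamma$ finite-dimensional. Any finitely many elements of $Y$ may be assumed to lie in $V$ and, for a gluing, in $U$.
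\end{enumerate}
\end{prop}

\begin{proof}
For (a) and (b) we construct a partial module $(V_1,\Gamma_1)\supseteq(V,\Gamma)$ in which the operator, and its inverse in the case of a gluing, is defined at every element of $V$ where it should be. Each map from $(V,\Gamma)$ to a $P'$-module will extend uniquely to $(V_1,\Gamma_1)$. Iterating and taking the union therefore produces $\widehat V$. It is then enough to see that a strict inclusion yields a strict inclusion $W_1\leq V_1$.

Suppose $t$ is a section. Choose a basis $(b_i)$ of a complement of $U$ in $eV$. Form $V_1$ by adjoining generators $b_i'$ with relations $xb_i'=b_i$, and let $\Gamma_1$ be spanned by $\Gamma$ and the pairs $(b_i,b_i')$. Since $px=0$ implies $pe=0$, the map $V\to V_1$ is injective. Also $V_1/V=\bigoplus_iP/Px$. For a strict inclusion we can take the basis used for $W$ to be part of that used for $V$. Then $W_1/W$ embeds in $V_1/V$. Hence $W_1$ embeds in $V_1$ and $W_1\cap eV=eW$, as required.

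Suppose $t$ is a gluing. Write $V_{\leq n}$ and $V_{<n}$ for the subspaces defined by $\ell_g\leq n$ and $\ell_g<n$. For each $n$ with $1\leq n\leq\infty$ choose a maximal family in $V_{\leq n}$ which is independent modulo $V_{<n}+U$. Together these families form a basis $(b_i)$ of a complement of $U$, which we call \emph{adapted}. If $n_i=\ell_g(b_i)$, then
\begin{equation}\label{adapted}
\ell_g\Big(u+\sum a_ib_i\Big)=\max\big(\{\ell_g(u)\}\cup\{n_i:a_i\neq0\}\big)\qquad(u\in U,\ a_i\in k).
\end{equation}
In the same way choose an adapted complement $(c_j)$ of $U'$ for $\ell_h$, with levels $m_j$. Put
\[V_1=V\oplus\bigoplus_iP(1-h_{n_i})\oplus\bigoplus_jP(1-g_{m_j}),\]
and denote the canonical generators of the new summands by $b_i'$ and $c_j'$. Since germs decrease strictly, $\ell_h(b_i')=n_i$ and $\ell_g(c_j')=m_j$. Let $\Gamma_1$ be spanned by $\Gamma$, the $(b_i,b_i')$ and the $(c_j',c_j)$. It preserves levels by \eqref{adapted}, and the unique extension property is clear.

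Now take a strict inclusion. If $w\in W$ lies in $V_{<n}+U$, then $g_mw\in W\cap g_mU=g_mU_W$ for some $m<n$, so $w\in W_{<n}+U_W$. The same holds for $h$. Thus adapted complements for $W$ extend to adapted complements for $V$, and $W_1$ is the direct sum of $W$ and some of the new summands of $V_1$. The domain of $\Gamma_1$ is $V\oplus\bigoplus kc_j'$ and its range is $V\oplus\bigoplus kb_i'$. Strictness of $W_1\leq V_1$ follows summand by summand.

(c) Start with a finite presentation of $Y$. Give names to the specified elements and to all subterms of the relations; for a gluing, also name the images of the specified elements under $t$. This presents $Y$ by a finitely presented $P$-module $V$ and relations $tu_i=u_i'$ for $1\leq i\leq r$. For a section we may take $u_i\in eV$ and include $xu_i'=u_i$ among the relations of $V$. Let $\Gamma$ be the span of the pairs $(u_i,u_i')$. We factor out elements which vanish in $Y$ until $(V,\Gamma)$ is a partial module.

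For a section, if $(0,u')\in\Gamma$ with $u'\neq0$, replace $V$ by $V/Pu'$. This lowers $\dim\Gamma$. For a gluing, if $(u,u')\in\Gamma$ and $\ell_g(u)=n<\ell_h(u')$, replace $V$ by $V/Ph_nu'$, and proceed symmetrically for the opposite inequality. To see that this stops, pull $\ell_g$ and $\ell_h$ back to $k^r$ along $(u_i)$ and $(u_i')$ respectively. For each of the two functions and each $j\leq r$, record the least $n\leq\infty$ for which the vectors of level at most $n$ form a space of dimension at least $j$. At each step none of these $2r$ numbers increases and at least one decreases.
\end{proof}

\begin{cor}\label{flat}
\begin{enumerate}
\item[(a)] $P\to P'$ is faithfully flat.
\item[(b)] Let $A$ be a regular subring of $P$. If all finitely presented left $P$-modules are locally projective over $A$, the same is true for $P'$.
\item[(c)] If all finitely presented left $P$-modules have projective dimension at most $1$, the same is true for $P'$.
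\end{enumerate}
All three statements extend to well-ordered sequences of operators, with unions taken at limit stages.
\end{cor}

\begin{proof}
Part (a) is the case $\Gamma=\Delta=0$ of Proposition \ref{completion}(a),(b). Part (b) follows from Proposition \ref{completion}(a),(c).

For (c), let $Y$ be finitely presented over $P'$. As a $P$-module it is filtered by modules of projective dimension at most $1$, so it has projective dimension at most $1$ over $P$. It suffices to show that $\Ext^1_{P'}(Y,-)$ takes a surjection $Z\to\bar Z$ to a surjection. An extension $\bar E$ of $Y$ by $\bar Z$ over $P'$ lifts to an extension $E$ of $Y$ by $Z$ over $P$. We must define $t$ on $E$, compatibly with its action on $Z$ and on $\bar E$.

For a section, let $b$ run through a basis of a complement of $eZ$ in $eE$. Lift $t\bar b$ to $b'\in E$. Then $xb'-b$ lies in the $P'$-module $\ker(Z\to\bar Z)$, and we set $tb=b'-t(xb'-b)$. For a gluing, take an adapted complement $(b_i)$ of $Z$ in $E$, and let $tb_i$ be a lift of $t\bar b_i$ to $(1-h_{n_i})E$. By \eqref{adapted}, $t$ maps $(1-g_n)E$ into $(1-h_n)E$ for every $n\leq\infty$. These maps are bijective by the five lemma.

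At a limit stage, a finitely presented module is induced from an earlier ring, and is the union of the modules induced to the intermediate rings. This gives the last assertion.
\end{proof}

\subsection{Preservation of simplicity}
Let $\sh F=\{P\}$ for a section and $\sh F=\{P,M(g),M(h)\}$ for a gluing. These modules are flat. Given $(V,\Gamma)$ with $\Gamma$ finite-dimensional, we define finite-dimensional subspaces $L_F\subseteq F\otimes V$ for $F\in\sh F$. For a section put $L_P=U$. For a gluing choose an integer $m_0$ bounding the finite levels which occur in $\Gamma$, and put
\[L_P=\sum_{m<m_0}(g_mU+h_mU').\]
Let $L_{M(g)}$ be the image of $U$ in $M(g)\otimes V$, and $L_{M(h)}$ the image of $U'$ in $M(h)\otimes V$.

\begin{lemma}\label{test}
If $W\leq V$ and $(F\otimes W)\cap L_F=0$ for all $F\in\sh F$, then $P'\otimes W\to\widehat V$ is injective.
\end{lemma}

\begin{proof}
We show that $(W,0)$ is strict in $(V,\Gamma)$. This is clear for a section. For a gluing, let $u\in U$ with $g_mu\in W$. If $m<m_0$, then $g_mu\in W\cap L_P=0$. If $m\geq m_0$, the class of $u$ lies in $(M(g)\otimes W)\cap L_{M(g)}=0$. So $u$ has finite level, and again $g_mu=0$. The argument for $h$ is the same.
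\end{proof}

\begin{prop}\label{preserve}
Let $M=M(f)$ be a germ module over $P$.
\begin{enumerate}
\item[(a)] Suppose $M$ is rigid and, if $t$ is a gluing, that $\Hom(M,M(g))$ and $\Hom(M,M(h))$ are zero. Then $M$ is rigid over $P'$.
\item[(b)] If $M$ is $D$-irreducible with $D\neq k$, then it is $D$-irreducible over $P'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write a given finitely presented $P'$-module as $\widehat V$, as in Proposition \ref{completion}(c), with the elements under consideration represented in $V$.

(a) An independent tuple $\xi_1,\dots,\xi_r$ in $M\otimes\widehat V$ is full in $M\otimes V$. For large $n$ it gives submodules $W_n\cong(Pf_n)^r$ of $V$. For $F\in\sh F$ we have
\[\bigcap_n(F\otimes W_n)\cong\Hom(M,F)^r=0,\]
by \eqref{formulas}, Lemma \ref{schur}(a) and the hypothesis. Since $L_F$ is finite-dimensional, $(F\otimes W_n)\cap L_F=0$ for large $n$. By Lemma \ref{test}, $(P'f_n)^r\to\widehat V$ is injective.

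(b) Let $0\neq\xi\in M\otimes V$, and choose a list $d$ with $\xi^d$ full. For $F\in\sh F$ put
\[H_F(d)=\{\alpha\in\Hom(M,F):(\alpha d_i\otimes1)\xi\in L_F\text{ for all }i\}.\]
The map $\alpha\mapsto(\alpha\otimes1)\xi^d$ is injective, because it is the restriction of $F\otimes Pf_n\to F\otimes V^r$ to $\bigcap Ff_n$. Hence $H_F(d)$ is finite-dimensional. Enlarge $d$ until all the $H_F(d)$ are as small as possible. Then $H_F(d)$ consists of those $\alpha$ with $(\alpha d'\otimes1)\xi\in L_F$ for \emph{every} $d'\in D$, so it is a right vector space over $D$. As $D$ is infinite-dimensional, $H_F(d)=0$.

For this list and large $n$, let $W_n\cong Pf_n$ be the submodule of $V^r$ given by $\xi^d$. The finite-dimensional spaces $(F\otimes W_n)\cap L_F^r$ decrease, and their intersection is the image of $H_F(d)$. So they are eventually zero. Lemma \ref{test}, applied to $(V^r,\Gamma^r)$, shows that $\xi^d$ is full over $P'$.
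\end{proof}

Part (a) says nothing about the two modules being glued. They require a separate argument.

\begin{prop}\label{glue}
Let $P$ be regular, and let $t$ be a gluing for which $M(g)$ and $M(h)$ are absolutely simple and not isomorphic. Then both are rigid over $P'$.
\end{prop}

\begin{proof}
The two modules become isomorphic, so we treat $M(g)$. Consider an independent tuple in $M(g)\otimes\widehat V$, with $(V,\Gamma)$ as in Proposition \ref{completion}(c) and representatives $u_1,\dots,u_r\in U$. Enlarging the tuple, we may assume that it is a basis of $L_{M(g)}$. The elements $u_i'=tu_i$ then represent a basis of $L_{M(h)}$.

The resulting maps $V^*\to M(g)^r$ and $V^*\to M(h)^r$ are onto. Since the two simple modules are not isomorphic, the map to the direct sum is onto. By Lemma \ref{full}(b) we can take $m_0$ so large that
\begin{equation}\label{both}
(Pg_{m_0})^r\oplus(Ph_{m_0})^r\longrightarrow V,\qquad(p_i,q_i)\longmapsto\textstyle\sum p_iu_i+\sum q_iu_i'
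\end{equation}
is injective. For $n\geq m_0$ let $N_n$ be the image of $(Pg_n)^r\oplus(Ph_n)^r$. Then $\bigcap N_n=0$ by Lemma \ref{schur}(a). Fix $n>m_0$ with $N_n\cap L_P=0$. For $m\geq m_0$ the space $g_mU$ is spanned by the $g_mu_i$, and $h_mU'$ by the $h_mu_i'$. The injectivity of \eqref{both} and the choice of $n$ therefore give
\begin{equation}\label{low}
N_n\cap g_mU=N_n\cap h_mU'=0\qquad(m<n).
\end{equation}

The elements $b_i=(1-g_n)u_i$ lie in $V_{\leq n}$. They are independent modulo $V_{<n}+U$, as one sees by applying $g_{n-1}$ and using \eqref{both}. Hence they are part of an adapted complement. Put $V^+=V\oplus P(1-h_n)^r$, with new generators $b_i'$, and let $\Gamma^+$ be spanned by $\Gamma$ and the $(b_i,b_i')$. This is a partial module with completion $\widehat V$. Now set
\[w_i=u_i-b_i=g_nu_i,\qquad w_i'=u_i'-b_i',\qquad W=\textstyle\sum Pw_i+\sum Pw_i',\]
and let $\Delta$ be the span of the $(w_i,w_i')$. Then $\Gamma^+=\Gamma+\Delta$. An element $\sum p_iw_i+\sum q_iw_i'$ lies in $V$ exactly when all $q_i\in Ph_n$. Therefore
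\[W\cap V=N_n\qquad\text{and}\qquad W\cong(Pg_n)^r\oplus P^r.\]

The inclusion $(W,\Delta)\leq(V^+,\Gamma^+)$ is strict. Indeed, the modular law gives
\[W\cap g_m(U+U_W)=g_mU_W+(N_n\cap g_mU).\]
The last term is zero for $m<n$ by \eqref{low}. For $m\geq n$ it lies in $g_mU_W$, since $g_mu_i=g_mw_i$. The same argument works for $h$, since $h_mu_i'=h_mw_i'$ for $m\geq n$. Thus $\widehat W$ embeds in $\widehat V$. The relations $tw_i=w_i'$ merely eliminate the free generators $w_i'$, so $\widehat W=(P'g_n)^r$. This says that our tuple is full.
\end{proof}

\section{Towers}

\subsection{Closed sets}
We identify each ordinal with the set of its predecessors.

\begin{defn}\label{tower}
A \emph{tower} is a well-ordered chain of rings $(P_\beta)$, with unions at limit stages, such that $P_0=R_0$ and $P_{\beta+1}$ is obtained from $P_\beta$ by adjoining an operator $t_\beta$. When $t_\beta$ is a gluing, we require that $P_\beta$ be regular and that one of the following hold over $P_\beta$:
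\begin{enumerate}
\item[(i)] $M(g)$ and $M(h)$ are absolutely simple and not isomorphic;
\item[(ii)] neither $M(g)$ nor $M(h)$ has an absolutely simple submodule.
\end{enumerate}
\end{defn}

Fix a tower. The relations for $t_\beta$ involve countably many elements of $P_\beta$, and we fix expressions for these in terms of $R_0$ and earlier operators. By recursion we obtain countable sets $s(\beta)\subseteq\beta$ which contain the indices of those operators and satisfy $s(\gamma)\subseteq s(\beta)$ for $\gamma\in s(\beta)$. Call a set $\sigma$ of indices \emph{closed} if $s(\beta)\subseteq\sigma$ for all $\beta\in\sigma$. For closed $\sigma$, let $P_\sigma$ be the ring presented over $R_0$ by the operators indexed by $\sigma$ and their relations. Ordinals are closed, as are unions and intersections of closed sets. Each element of $P_\beta$ comes from $P_\sigma$ for a countable closed $\sigma\subseteq\beta$.

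\begin{lemma}\label{reorder}
Let $\sigma\subseteq\tau$ be closed. For each $\delta\in\tau\setminus\sigma$, the relations for $t_\delta$ define an operator over $P_{\sigma\cup(\tau\cap\delta)}$. Thus $P_\tau$ is obtained from $P_\sigma$ by a well-ordered sequence of operators, and $P_\sigma\to P_\tau$ is faithfully flat.
\end{lemma}

\begin{proof}
The conditions on the data of an operator ascend and descend along faithfully flat maps. So $t_\delta$ is an operator over $P_\rho$, where $\rho\supseteq s(\delta)$, as soon as both $P_\delta$ and $P_\rho$ are faithfully flat over $P_{s(\delta)}$. It therefore suffices to prove faithful flatness for $\sigma\subseteq\tau\subseteq\beta$, which we do by induction on $\beta$.

For a limit ordinal, pass to the direct limit. Let $\beta=\gamma+1$; we may assume $\gamma\in\tau$. If $\gamma\notin\sigma$, then by induction $P_\sigma\to P_{\tau\cap\gamma}$ is faithfully flat and $t_\gamma$ is an operator over $P_{\tau\cap\gamma}$. So Corollary \ref{flat} applies. If $\gamma\in\sigma$, adjoin the $t_\delta$ with $\delta\in\tau\setminus\sigma$ in increasing order. Since $\gamma\notin s(\delta)$, the cases already treated show that each is an operator over the ring to which it is adjoined. Corollary \ref{flat} applies again.
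\end{proof}

In this reordered sequence the intermediate rings need not be regular. This is why sections 2 and 3 were developed over arbitrary rings.

\begin{lemma}\label{along}
\begin{enumerate}
\item[(a)] A rigid $P_\delta$-module is rigid over $P_\beta$ for all $\beta\geq\delta$.
\item[(b)] Let $P_\delta$ be regular, and let $T$ be a simple germ module over it with $D=\End(T)$. Then $T$ is $D$-irreducible over $P_\sigma$ for every closed $\sigma\supseteq\delta$.
\item[(c)] If $P_\sigma$ is regular, then its socle is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Limit stages are covered by Lemma \ref{descent}(b), and sections by Proposition \ref{preserve}(a). At a gluing the ring is regular, so our module is absolutely simple. Either it has no nonzero map to $M(g)$ or $M(h)$, and Proposition \ref{preserve}(a) applies, or we are in case (i) and it is isomorphic to one of them, and Proposition \ref{glue} applies.

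(b) If $D=k$, apply (a) with $\beta\supseteq\sigma$ and then Lemma \ref{descent}(a). If $D\neq k$, use Lemma \ref{reorder}, Proposition \ref{preserve}(b) and Lemma \ref{descent}(b).

(c) Suppose $K$ is a simple right ideal. By Corollary \ref{flat}(b) and Lemma \ref{support}, there is a nonzero map $K\to T\otimes P_\sigma$ with $T$ a simple $R_0$-module. Since $R_0$ is countable with zero socle, $T$ is a germ module. By (b) and Lemma \ref{regular case}, $T\otimes P_\sigma$ is the sum of the $\End(T)$-translates of the image of $K$. It is therefore a direct sum of copies of $K$, hence cyclic projective. This is impossible for a germ module.
\end{proof}

\subsection{Countable generation}

\begin{thm}\label{countable}
Let $P_\beta$ belong to a tower.
\begin{enumerate}
\item[(a)] If $\sigma\subseteq\beta$ is closed, then every rigid $P_\sigma$-module is rigid over $P_\beta$.
\item[(b)] If $P_\beta$ is regular, then all its right ideals are countably generated.
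\end{enumerate}
\end{thm}

\begin{proof}
We prove the two statements together by induction on $\beta$.

(a) Let $S$ be rigid over $P_\sigma$, and suppose it is not rigid over $P_\beta$. Adjoin the missing operators in increasing order. By Lemma \ref{descent}(b), rigidity is first lost when some $t_\delta$ is adjoined to $P=P_{\sigma\cup\delta}$. By Proposition \ref{preserve}(a), $t_\delta$ is a gluing, and $S\otimes P$ has a nonzero map to $M\otimes_{P_\delta}P$, where $M$ is one of the two $P_\delta$-modules being glued.

The ring $P_\delta$ is regular, and $P$ is locally projective over it by Corollary \ref{flat}(b). Since $S$ is cyclic, Lemma \ref{support} yields a nonzero map
\[S\otimes_{P_\sigma}P\longrightarrow T\otimes_{P_\delta}P\]
with $T$ a simple $P_\delta$-module. By part (b) for $\delta$ and Lemma \ref{along}(c), $T$ is a germ module. So it is $\End(T)$-irreducible over $P$, by Lemma \ref{along}(b). Lemma \ref{schur}(b) now shows that $\End(T)=k$ and that the displayed map is an isomorphism. But then $S\otimes P_\beta\cong T\otimes P_\beta$, which is rigid by Lemma \ref{along}(a). This is a contradiction.

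(b) Write $R=P_\beta$, let $I$ be a right ideal, and put $M=R/I$. For each nonempty finite set $B$ of nonzero elements of $M$, choose a surjection $\varphi_B:BR\to S_B$ onto a simple $R$-module. We claim that there is a countable closed $\sigma$ such that $A=P_\sigma$ is regular and the following holds. For each such $B$ contained in the image $M_0$ of $A$ in $M$,
\begin{equation}\label{reflect}
\begin{gathered}
T_B=\varphi_B(BA)\text{ is a simple $A$-module, and}\\
\text{every $A$-endomorphism of $T_B$ extends to an $R$-endomorphism of $S_B$.}
\end{gathered}
\end{equation}
Indeed, given $s,s'\in S_B$ with $s\neq0$, there is $r\in R$ with $sr=s'$. If $s'\notin\End(S_B)s$, there is also $r'\in R$ with $sr'=0\neq s'r'$. Starting from a countable closed set, enlarge it to one whose ring contains a quasi-inverse of each old element, and such elements $r,r'$ for each of the countably many old triples $(B,s,s')$. The union of $\omega$ such enlargements is the required $\sigma$.

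The ring $A$ is countable with zero socle, so $T_B$ is a germ module. Put $D=\End(T_B)$. Then $T_B$ is $D$-irreducible over $R$. For $D=k$ this follows from (a), and for $D\neq k$ from Lemma \ref{reorder}, Proposition \ref{preserve}(b) and Lemma \ref{descent}(b). By \eqref{reflect}, the kernel of $T_B\otimes_AR\to S_B$ is a proper $D$-invariant submodule. Hence this map is injective, by Lemma \ref{regular case}.

Now let $0\neq\xi\in M_0\otimes_AR$. By Lemma \ref{support} there is a smallest submodule $N\leq M_0$ with $\xi\in N\otimes R$, and $N=BA$ for some $B$. By minimality, $\xi$ has nonzero image in $T_B\otimes R$, and hence in $S_B$. This map to $S_B$ factors through $BR\leq M$, so $\xi$ has nonzero image in $M$. Thus $M_0\otimes_AR\to M$ is injective, which means that $I=(I\cap A)R$.
\end{proof}

\section{A space with one point}

\begin{thm}\label{main}
Let $k$ be a countable algebraically closed field. There are a simple regular $k$-algebra $R$ of cardinality $\cc$ with zero socle, and a simple right $R$-module $S$ with $\End(S)=k$, having the following properties.
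\begin{enumerate}
\item[(a)] Every right ideal of $R$ is countably generated.
\item[(b)] Every nonzero right $R$-module contains a copy of $S$ or of a nonzero principal right ideal.
\item[(c)] The injective hull $E(S)$ is the only indecomposable injective right $R$-module, up to isomorphism.
\item[(d)] There are exactly $2^{\cc}$ isomorphism classes of indecomposable injective left $R$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
First, any tower can be continued to a regular ring by sections, without increasing the cardinality of its last ring $P$. Indeed, if $x\in P$, then $Px$ is projective by Corollary \ref{flat}(c). So the left annihilator of $x$ is $P(1-e)$ for an idempotent $e$, and $(e,x)$ defines a section over $P$ and over every later ring. Adjoin these sections for all $x\in P$, and repeat the procedure $\omega$ times. We call this \emph{regularizing}.

Next, given a germ $g$ in the last ring of a tower, we \emph{treat} it as follows. Regularize, obtaining a ring $P$, and distinguish two cases.

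Suppose $M(g)$ has an absolutely simple submodule $T$. It is a germ module, by Theorem \ref{countable}(b) and Lemma \ref{along}(c). The module $S_0\otimes P$, with $S_0$ as in Example \ref{base}, is absolutely simple by Lemma \ref{along}(a). Unless the two are already isomorphic, adjoin a gluing between them; this is of type (i). Since all $P$-modules are flat, $M(g)$ now contains the module induced from $S_0$, and it does so over every later ring.

Suppose $M(g)$ has no absolutely simple submodule. Put $h_n=(1-g_1)+g_{n+1}$. Then $h$ is a germ, and
\[M(h)\cong(1-g_1)P\oplus M(g).\]
As $P$ has zero socle, $M(h)$ has no absolutely simple submodule either. Adjoin the gluing of $g$ and $h$, which is of type (ii). Over every later ring, $M(g)$ has a nonzero principal right ideal as a direct summand.

We can now define the tower. Let $e_{ij}$ be the matrix units of $A_1=M_2(k)\subseteq R_0$. Begin with $\cc$ sections $t_\beta$, $\beta<\cc$, each having $e=x=e_{11}$; these are needed only for (d). Then perform $\omega_1$ rounds. In each round, well-order the germs of the ring reached at its start, and treat them one after another. Let $R$ be the union. A ring of cardinality at most $\cc$ has at most $\cc$ germs, so $|R|\leq\cc$. The regular stages are cofinal, so $R$ is regular. By Lemma \ref{along}, its socle is zero and $S=S_0\otimes R$ is absolutely simple. Part (a) is Theorem \ref{countable}(b).

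By (a), a nonzero cyclic right module is either projective or of the form $M(g)$. In the second case the countably many $g_n$ all belong to the ring at the start of some round, so $g$ has been treated. This proves (b).

A nonzero principal right ideal of $R$ is not simple, so it has a proper nonzero direct summand and is not uniform. By (b), every uniform right module contains $S$. This proves (c). In particular $S$ is the only simple right module. It is faithful, because a regular ring has zero Jacobson radical. Every proper ideal annihilates a simple module, so $R$ is simple.

For (d), fix a function $\lambda:\cc\to k$. We build a chain of left $P_\beta$-modules $Y_\beta$, starting from $Y_0=R_0$ and taking unions at limits. Put $v=e_{11}\in Y_0$. Let $Y_{\beta+1}$ be the completion of $(Y_\beta,\Gamma_\beta)$, where
\[\Gamma_\beta=k\big(v,\ v+\lambda(\beta)e_{21}v\big)\quad\text{for }\beta<\cc,\qquad\Gamma_\beta=0\quad\text{for }\beta\geq\cc.\]
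These are partial modules, so $Y_\beta$ embeds in $Y_{\beta+1}$ by Proposition \ref{completion}(a). The union is an $R$-module in which $v\neq0$ and $e_{12}t_\beta v=\lambda(\beta)v$ for $\beta<\cc$. Hence some maximal left ideal contains all the elements $e_{12}t_\beta-\lambda(\beta)$. Distinct functions $\lambda$ give distinct maximal left ideals. This also shows that the $t_\beta$ with $\beta<\cc$ are distinct, so $|R|=\cc$.

We thus have $2^{\cc}$ maximal left ideals. A single simple module accounts for at most $\cc$ of them, so there are $2^{\cc}$ simple left modules, with pairwise non-isomorphic injective hulls. There are no more than $2^{\cc}$ indecomposable injectives, since each is the hull of a cyclic module.
\end{proof}

\begin{remark}
The cardinality cannot be lowered. A regular ring with zero socle contains an atomless Boolean algebra of idempotents, whose ultrafilters give at least $\cc$ maximal right ideals. If there is only one simple right module, each of these is the annihilator of one of its elements.
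\end{remark}

\begin{remark}
The affine space $X=\Mod R$ is locally coherent, and $\Inj(X)$ is a point. Yet $R_R$ has no uniform submodule, so $X$ has no Krull dimension in the sense of Gabriel. Moreover, all uniform modules are singular, so they generate a proper localizing subcategory. In the locally noetherian case, by contrast, the uniform modules generate the whole space as a localizing subcategory; compare \cite[Sections 4 and 5]{Pap}.
\end{remark}

\section{Connections with Ziegler's spectrum}

We recall the definitions from \cite[Chapter 5]{Prest2}. The points of $\Zg_R$ are the isomorphism classes of indecomposable pure-injective right $R$-modules. Let $\sh A$ be the abelian category of finitely presented additive functors from finitely presented right modules to abelian groups, extended to all modules by direct limits. The sets $(G)=\{N:G(N)\neq0\}$, for $G\in\sh A$, form a basis of the topology.

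A point $N$ is \emph{isolated by a minimal pair} if $\{N\}=(G)$ for a simple object $G$ of $\sh A$. The isolation condition requires this of every isolated point, both in $\Zg_R$ and, relative to the corresponding quotient of $\sh A$, in each closed subset. The m-dimension of $R$, or equivalently its Krull--Gabriel dimension, is defined precisely when $\sh A$ can be exhausted by repeatedly factoring out the objects of finite length.

\begin{cor}
Let $R$ be the ring of Theorem \ref{main}.
\begin{enumerate}
\item[(a)] $\Zg_R$ is a single point, which is not isolated by a minimal pair. Hence the isolation condition fails.
\item[(b)] The Cantor--Bendixson rank of $\Zg_R$ is $0$, while the m-dimension and the Krull--Gabriel dimension of $R$ are undefined.
\item[(c)] The left Ziegler spectrum of $R$ is an indiscrete space with $2^{\cc}$ points. It is not homeomorphic to $\Zg_R$, and its Cantor--Bendixson rank is undefined.
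\end{enumerate}
\end{cor}

\begin{proof}
Over a regular ring every monomorphism is pure, so the pure-injective modules are the injective ones. The numbers of points are therefore given by Theorem \ref{main}(c),(d).

Finitely presented $R$-modules are projective. Hence the objects of $\sh A$ are the functors $-\otimes_RV$ with $V$ finitely generated projective, and $\sh A$ is equivalent to the category of such $V$. A simple object would give a simple left ideal. There is none, because the left and right socles of a regular ring agree. This proves (a) and (b).

Since $R$ is simple, every nonzero finitely generated projective module, on either side, is a generator. The corresponding functor vanishes on no nonzero module. Thus the left spectrum is indiscrete, which proves (c).
\end{proof}

\end{document}
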